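# Gravitational collapse in Quadratic Gravity without order reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapse of a massless scalar field in Quadratic Gravity using the full fourth-order equations, including the spin-2 ghost. No symmetry or weak-field assumption is made. When neither massive mode is tachyonic, we prove that on any compact slab of a smooth Einstein–scalar spacetime the Effective Field Theory expansion is the asymptotic expansion of exact solutions, to all orders in the inverse cut-off. These solutions are stable on the slab, with constants independent of the cut-off. We also solve the fourth-order constraints exactly, and obtain asymptotically flat data without trapped surfaces whose evolution forms one. A field redefinition extends the leading-order approximation result to couplings of any sign.

## I. Introduction

Black hole formation is a natural setting in which to test General Relativity (GR). In an Effective Field Theory (EFT), departures from GR are described by curvature operators suppressed by a cut-off $\Lambda$. In the presence of matter the leading ones are $R^2$ and $R_{ab}R^{ab}$, which define Quadratic Gravity [1].

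Cayuso [2] simulated spherical scalar collapse in this theory after removing its massive modes by order reduction. He found black hole formation with modified curvature invariants, and also instabilities, some of them inside the EFT regime. His characteristic analysis left out the third derivatives of the scalar field, and the reduced solutions were not compared with those of the full theory.

The full theory is locally well-posed at fixed $\Lambda$ [3,4], although it is only weakly hyperbolic [5]. It has been evolved numerically in vacuum [6] and for homogeneous dust [7]. Figueras, Held and Kovács [8] extended local well-posedness to general regularized EFTs of vacuum gravity. These theorems allow the time of existence to shrink to zero as $\Lambda\to\infty$, so they do not reach the time of collapse. That the heavy modes remain harmless is stated in [8] as an expectation.

Gavassino, Kovács and Reall [9] fix the data of the heavy modes by order reduction. Their nonlinear argument assumes that the constraints can be solved by a small adjustment, and that errors keep their order in $1/\Lambda$ during evolution. Scalar models have been studied both rigorously [10] and numerically [11].

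The closest theorem is that of LeFloch and Ma [12]. They establish the GR limit of $f(R)$ gravity, globally in time, for small well-prepared data near Minkowski spacetime, with local convergence rates up to $\Lambda^{-1}$. That theory has no spin-2 ghost, and those data do not collapse.

This work treats both massive modes and arbitrarily strong fields, on finite time intervals independent of $\Lambda$. We prove three results.

1. A field configuration that approaches GR and solves the equations up to $O(\Lambda^{-2N})$ lies within $O(\Lambda^{-2N})$ of an exact solution.
2. These exact solutions are stable, uniformly in $\Lambda$.
3. Trapped surfaces form from regular, asymptotically flat data.

To our knowledge, none of these was previously known with the spin-2 mode present. We use Noakes' idea of evolving the Ricci tensor as an independent field [3], together with the classical method of controlling a singular limit through bounded time derivatives [13].

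Section II gives the field equations, and Section III their evolution and constraint form. Section IV sets up the problem, constructs initial data and proves the main estimate. The results are in Section V and are discussed in Section VI. Three appendices contain the remaining proofs.

We use signature $(-,+,+,+)$ and $8\pi G=c=1$. Indices $a,b,\dots$ are spacetime indices and $i,j,\dots$ are spatial. A bar denotes trace reversal, $\bar A=A-\frac12 g\,\mathrm{tr}A$, and $A*B$ denotes a linear combination of contractions of $A\otimes B$.

## II. Leading order EFT and its field equations

Write $\epsilon=\Lambda^{-2}$, $\phi_a=\nabla_a\phi$, $\phi_{ab}=\nabla_a\nabla_b\phi$ and $X=\phi_a\phi^a$. The action is

$$
I=\frac12\int d^4x\sqrt{-g}\,\big(R-X-\epsilon a_1R_{ab}R^{ab}+\epsilon a_2R^2\big). \tag{1}
$$

The numbers $a_1,a_2$ are fixed, and the couplings of [2] are $\epsilon_i=\epsilon a_i$. Define

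$$
\nu=a_1-2a_2,\qquad a_0=a_1-3\nu=6a_2-2a_1,\qquad \mathcal D_{ab}=\nabla_a\nabla_b+\tfrac12g_{ab}\Box .
$$

The field equations are $\Box\phi=0$ and $E_{ab}\equiv G_{ab}-T_{ab}+\epsilon H_{ab}=0$, where $T_{ab}=\phi_a\phi_b-\frac12g_{ab}X$. In trace-reversed form,

$$
\bar E_{ab}=R_{ab}-\phi_a\phi_b+\epsilon\big(-a_1\Box R_{ab}+\nu\mathcal D_{ab}R+Q_{ab}\big), \tag{2}
$$

with the traceless tensor

$$
Q_{ab}=-2a_1R^{cd}R_{acbd}+\tfrac12a_1g_{ab}R_{cd}R^{cd}+2a_2RR_{ab}-\tfrac12a_2g_{ab}R^2 .
$$

For arbitrary fields,

$$
\mathrm{tr}\bar E=R-X-\epsilon a_0\Box R,\qquad \nabla^aE_{ab}=-\phi_b\Box\phi . \tag{3}
$$

The massive modes have $m_2^2=1/(\epsilon a_1)$ and $m_0^2=1/(\epsilon a_0)$. Unless stated otherwise, we assume that neither is tachyonic:

$$
a_1>0,\qquad a_0>0. \tag{4}
$$

## III. Evolution equations and constraints

### A. Evolution system

Let $\hat g$ be a reference metric with connection $\hat\nabla$, and put $W^c=g^{ab}(\Gamma^c_{ab}-\hat\Gamma^c_{ab})$. We introduce independent fields $U_{ab}$ and $V$, which will equal $R_{ab}-\phi_a\phi_b$ and $R-X$. An analogue of $V$ is used in [12]. Set

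$$
S_{ab}=U_{ab}+\phi_a\phi_b,\qquad J_{ab}=2\phi_{ac}\phi_b{}^c+2\phi_{(a}S_{b)c}\phi^c .
$$

The definition of $J$ comes from the identity

$$
\Box(\phi_a\phi_b)=2\phi_{ac}\phi_b{}^c+2\phi_{(a}R_{b)c}\phi^c+2\phi_{(a}\nabla_{b)}\Box\phi . \tag{5}
$$

The evolution system is

$$
g^{ab}\hat\nabla_a\hat\nabla_b\phi=0, \tag{6a}
$$

$$
R_{ab}-\nabla_{(a}W_{b)}=S_{ab}, \tag{6b}
$$

$$
(\Box-m_0^2)V=-\mathrm{tr}J, \tag{6c}
$$

$$
(\Box-m_2^2)U_{ab}=-J_{ab}+a_1^{-1}\big[\nu\mathcal D_{ab}(X+V)+Q_{ab}\big]. \tag{6d}
$$

Here $Q$ is computed from the curvature of $g$. As usual, the left side of (6b) equals $-\frac12g^{cd}\hat\nabla_c\hat\nabla_dg_{ab}$ plus terms with at most one derivative of $g$.

Give the fields $u_A=(\phi,g,V,U)$ the weights $d_A=(2,1,1,0)$ and masses $m_A=(0,0,m_0,m_2)$. Then (6) takes the form

$$
g^{ab}\hat\nabla_a\hat\nabla_bu_A-m_A^2u_A=F_A\big(x;\ \hat\nabla^ju_B,\ j\le d_B-d_A+1\big). \tag{7}
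$$

Indeed, $F_\phi=0$. The functions $F_g$ and $F_V$ contain at most two derivatives of $\phi$, one of $g$ and $V$, and none of $U$. The function $F_U$ contains at most one more derivative of each.

The functions $F_A$ have no explicit dependence on $\Lambda$. In these variables the cut-off appears only in constant, diagonal mass terms. The third derivatives of $\phi$ that obstruct the analysis in [2] are of lower order for these weights.

System (7) is a Leray system with diagonal wave principal part. Smooth data on a spacelike surface therefore determine a unique smooth local solution [14].

### B. Constraints

Let $\Sigma$ be a spacelike surface with unit normal $n$, metric $\gamma$ and extrinsic curvature $K=-\frac12\mathcal L_n\gamma$. The Gauss–Codazzi equations give $G(n,\cdot)=\Phi(\gamma,K)$, where

$$
\Phi=\Big(\tfrac12\big[R^{(3)}+(\mathrm{tr}K)^2-K_{ij}K^{ij}\big],\ D_i\mathrm{tr}K-D^jK_{ij}\Big).
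$$

For a symmetric tensor $S$, put $f[S]=2a_1S-\nu g\,\mathrm{tr}S$. Let $(p,q)$ be the first variation of $(\gamma,K)$ under the metric perturbation $f[\mathrm{Ric}]$. Thus $p_{ij}=f_{ij}$, and $q_{ij}$ is $-\frac12(\nabla_nf)_{ij}$ plus terms in $f$ and its tangential derivatives. These variables play a role similar to the momenta of the Hamiltonian formulation [15].

Our initial data are $(\gamma,K,p,q,\phi,\Pi)$, with $\Pi=n^a\phi_a$. Below, a prime on an operator denotes its linearization.

**Lemma 1.** *The data determine unique values of $S$ and $\nabla_nS$ on $\Sigma$ such that $\bar S(n,\cdot)=\Phi$, $\mathrm{div}\bar S=0$, and $f[S]$ induces $(p,q)$. For data induced by a metric, these are the values of $\mathrm{Ric}$ and $\nabla_n\mathrm{Ric}$, and*

$$
E(n,\cdot)=\mathcal C\equiv\Phi-T(n,\cdot)+\epsilon\big(\Phi'[p,q]+\mathrm{Riem}*S\big). \tag{8}
$$

*As a function of the data, $\mathcal C$ contains at most two derivatives of $\gamma$ and one of $K$.*

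*Proof.* Consider the linear map $S\mapsto(\bar S(n,\cdot),f[S]_{ij})$ between ten-dimensional spaces, and write $y=\gamma^{ij}S_{ij}$. On its kernel, $S_{ni}=0$, $S_{nn}=-y$ and $a_1S_{ij}=\nu y\gamma_{ij}$. The trace of the last relation is $a_0y=0$, so $S=0$.

The map is therefore invertible, and it determines $S$ algebraically from $\Phi$ and $p$. The same map determines $\nabla_nS$ from $q$ and $\mathrm{div}\bar S=0$. The Ricci tensor satisfies all three conditions.

Next, we have

$$
\mathrm{Ric}'[f]_{ab}=-\tfrac12\Box f_{ab}+\nabla_{(a}(\mathrm{div}\bar f)_{b)}+\mathrm{Riem}*f .
$$

For $f=f[\mathrm{Ric}]$, the Bianchi identity gives $\mathrm{div}\bar f=\nu\nabla R$. Hence $\mathrm{Ric}'[f]=-a_1\Box\mathrm{Ric}+\nu\mathcal DR+\mathrm{Riem}*\mathrm{Ric}$. Comparison with (2) shows that

$$
H=G'[f]+\mathrm{Riem}*\mathrm{Ric}.
$$

Linearizing the identity $G(n,\cdot)=\Phi$ in the direction $f$ now gives (8), since the variation of $n$ only contributes terms $\mathrm{Ric}*\mathrm{Ric}$.

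Finally, the Gauss–Codazzi equations express $R_{ijkl}$ and $R_{ijkn}$ through two derivatives of $\gamma$ and one of $K$. The components $R_{injn}$ follow algebraically from these and $S_{ij}$. ∎

The data give Cauchy data for (6) as follows. Take the lapse and shift of $\hat g$, and choose their time derivatives so that $W=0$ on $\Sigma$. Obtain $U$ and $\nabla_nU$ from Lemma 1 and (6a). Give $V$ the same Cauchy data as $\mathrm{tr}U$.

**Proposition 2.** *If $\mathcal C=0$, the resulting solution of (6) satisfies $W=0$, $V=\mathrm{tr}U$, $E_{ab}=0$ and $\Box\phi=0$ in the domain of dependence of $\Sigma$.*

The proof is in Appendix B.

## IV. Target problem and setup

A *slab* is a spacetime $\Omega=[0,t_1]\times\Sigma$, where $\Sigma$ is compact and connected with nonempty smooth boundary. The slices $\Sigma_t$ are spacelike. The side $[0,t_1]\times\partial\Sigma$ is also spacelike, and future-directed causal curves leave $\Omega$ through it, so it needs no boundary condition.

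For example, take a solution on $[0,t_1]\times\mathbb R^3$ with spacelike slices and bounded coordinate light speeds. Then $\{|x|\le r_0-v_0t\}$ is a slab for large $v_0$ and $r_0>v_0t_1$. Every compact set lies in such a slab.

Fix a smooth solution $(g_0,\phi_0)$ of the Einstein–scalar equations on a slab. A family of fields is called $O(\epsilon^N)$ if, for every $k$, its $C^k$ norm is at most $C_k\epsilon^N$ for all sufficiently small $\epsilon$. Time derivatives are included. The symbol $O(\epsilon^\infty)$ means $O(\epsilon^N)$ for every $N$.

An *approximate solution of order* $N\in\{1,2,\dots,\infty\}$ is a family satisfying

$$
(\hat g,\hat\phi)=(g_0,\phi_0)+O(\epsilon),\qquad E(\hat g,\hat\phi)=O(\epsilon^N),\qquad \hat\Box\hat\phi=O(\epsilon^N). \tag{9}
$$

The GR solution has order 1. The order reduction of [2] substitutes the GR equations into $H_{ab}$. Any family of solutions of those reduced equations that obeys the first condition in (9) therefore has order 2.

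**Lemma 3.** *For any real $a_1,a_2$, an approximate solution of order $N$ can be changed by $O(\epsilon^N)$ into one of order $\infty$. Starting from $(g_0,\phi_0)$, the result can be chosen to have an asymptotic power series in $\epsilon$, whose higher coefficients solve linear wave equations on $g_0$.*

This is the usual order-by-order construction, and it is proved in Appendix A. Passing to an exact solution requires exact data and an estimate uniform in $\Lambda$.

### A. Initial data

By Lemma 1, at fixed $(p,q)$ the constraints are a regular perturbation of the GR constraints $\mathcal C_0=\Phi-T(n,\cdot)$. They can therefore be solved perturbatively, as has been done for theories with second-order equations [16]. The linear step below adapts an argument of Corvino and Schoen [17].

**Proposition 4.** *The data induced on $\Sigma$ by an approximate solution of order $N$ can be made to satisfy $\mathcal C=0$ exactly, for small $\epsilon$, by a smooth $O(\epsilon^N)$ change of $(\gamma,K)$ alone.*

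*Proof.* For $\xi=(\omega,Y)$, consider the variations

$$
\delta\gamma=\omega\gamma_0,\qquad \delta K_{ij}=D_iY_j+D_jY_i-\tfrac12(\gamma_0)_{ij}D_kY^k. \tag{10}
$$

Linearizing at the GR data gives $\mathcal C_0'[\delta\gamma,\delta K]=L\xi$, where $L$ is $-\Delta$ plus terms of order at most one.

The Dirichlet problem for $L$ is Fredholm. Its cokernel consists of the smooth $z$ with $L^*z=0$ and $z|_{\partial\Sigma}=0$. Suppose such a $z$ is orthogonal to $L\xi$ for every smooth $\xi$, with no boundary condition. Green's formula shows that its normal derivative also vanishes on $\partial\Sigma$. Its extension by zero then solves $L^*z=0$ across the boundary, so $z=0$ by unique continuation [18].

Adding finitely many smooth fields $\xi$ to the Dirichlet domain therefore makes $L$ surjective. Composing a right inverse with (10) gives a single right inverse $\mathcal R$ of $\mathcal C_0'$, bounded from $C^{k,\alpha}$ to $C^{k+2,\alpha}\times C^{k+1,\alpha}$ for every $k$.

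Now seek $(\gamma,K)=(\hat\gamma,\hat K)+\mathcal R\sigma$, keeping the other data fixed. By Lemma 1, the map $\sigma\mapsto\mathcal C$ is smooth from a neighborhood of zero in $C^{k,\alpha}$ to $C^{k,\alpha}$. Its value at zero is $O(\epsilon^N)$. Its derivative differs from the identity by at most $C_k(\epsilon+\|\sigma\|)$.

Thus $\sigma\mapsto\sigma-\mathcal C$ is a contraction on a small ball, and its fixed point has norm at most $C_k\epsilon^N$. Uniqueness in $C^{0,\alpha}$ identifies the fixed points obtained for different $k$.

At fixed small $\epsilon$, the corresponding $\xi\in C^{2,\alpha}$ has smooth boundary values. It solves a smooth second-order system whose linearization has principal part close to $-\Delta$. Elliptic regularity [19] shows that it is smooth. ∎

### B. Monitoring quantity

Take a family $(\hat g,\hat\phi)=(g_0,\phi_0)+O(\epsilon)$ and use $\hat g$ as the reference metric. Define $\hat U=\widehat{\mathrm{Ric}}-d\hat\phi\otimes d\hat\phi$ and $\hat V=\mathrm{tr}\hat U$.

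The fields $\hat u$ satisfy (7) up to a residual $r$. By (2), (3) and (5), $r=O(\epsilon^{N-1})$ for an approximate solution of order $N$, and $r=0$ for an exact solution.

For a solution $u$ of (7), put $v=u-\hat u$ and

$$
\mathcal N_s(t)=\sum_A\ \sum_{j=0}^{s+d_A-1}\Big(\|\hat\nabla^{j+1}v_A\|_t+(1+m_A)\|\hat\nabla^jv_A\|_t\Big). \tag{11}
$$

Here $\|\cdot\|_t$ is the $L^2(\Sigma_t)$ norm for a fixed Riemannian metric on $\Omega$. The operator $\hat\nabla$ includes time derivatives. This matters because eliminating them with (7) would put powers of $\Lambda$ into the commutators.

**Proposition 5.** *For each integer $s\ge5$ there are $\delta,C>0$, independent of small $\epsilon$, with the following property. If smooth Cauchy data satisfy $\eta\equiv\mathcal N_s(0)+\|r\|_{C^{s+1}}\le\delta$, then the solution of (7) is smooth on all of $\Omega$, and $\mathcal N_s(t)\le C\eta$.*

*Proof.* Work on a time interval on which $\mathcal N_s$ is below a small fixed constant. By Sobolev embedding, $g$ is then $C^1$-close to $g_0$, so the slices and the side remain spacelike.

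*Linear estimate.* Suppose a tensor $y$ satisfies $(g^{ab}\hat\nabla_a\hat\nabla_b-m^2)y=F$, with constant $m\ge0$. Define

$$
\Theta_{ab}=\langle\hat\nabla_ay,\hat\nabla_by\rangle-\tfrac12g_{ab}\Big(g^{cd}\langle\hat\nabla_cy,\hat\nabla_dy\rangle+(1+m^2)|y|^2\Big),
$$

where the indices of $y$ are contracted with the Riemannian metric. This tensor obeys the dominant energy condition, so the energy flux out through the side is nonnegative.

In the divergence of $\Theta_{ab}\nabla^bt$, the terms $m^2\langle y,\hat\nabla y\rangle$ cancel. What remains is bounded by $C\big(|F||\hat\nabla y|+|\hat\nabla y|^2+(1+m^2)|y|^2\big)$. Hence

$$
\|\hat\nabla y\|_t+(1+m)\|y\|_t\le C\Big(\|\hat\nabla y\|_0+(1+m)\|y\|_0+\int_0^t\|F\|_{t'}dt'\Big), \tag{12}
$$

with $C$ independent of $m$.

*Commutation.* Subtracting the equations for $u$ and $\hat u$ gives

$$
(g^{ab}\hat\nabla_a\hat\nabla_b-m_A^2)v_A=F_A(u)-F_A(\hat u)-(g^{ab}-\hat g^{ab})\hat\nabla_a\hat\nabla_b\hat u_A-r_A. \tag{13}
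$$

Apply $\hat\nabla^j$ with $j\le s+d_A-1$. This commutes exactly with the mass term. Apart from $\hat\nabla^jr_A$, each resulting source term is a uniformly bounded coefficient times a product of one or more factors $\hat\nabla^iv_B$. Call $i-d_B$ the *level* of such a factor. There are two kinds of terms.

- The arguments of $F_A$ have level at most $1-d_A$. After differentiation, each factor has level at most $s$, and any two levels sum to at most $s+1$.
- The commutator and the term containing $g^{ab}-\hat g^{ab}$ put at most $j$ derivatives on the metric coefficient, at most $j+1$ on $v_A$, and at most $j+2$ in total. Since $d_g=1$ and $d_A\le2$, each level is at most $s$, and any two sum to at most $s$.

In every product, all factors but one therefore have level at most $\lfloor(s+1)/2\rfloor\le s-2$. These are bounded pointwise by $C\mathcal N_s$, because $H^2\subset L^\infty$ in three dimensions. The remaining factor is bounded in $L^2$ by $\mathcal N_s$. Summing (12) gives

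$$
\mathcal N_s(t)\le C\eta+C\int_0^t\mathcal N_s(t')\,dt' .
$$

Grönwall's inequality yields $\mathcal N_s\le C\eta$. For small $\delta$ this improves the bound assumed at the start.

*Continuation.* For $s'\ge6$ we have $\lfloor(s'+1)/2\rfloor\le s'-3$. The same count then gives a linear inequality for $\mathcal N_{s'}$, with coefficients controlled by $\mathcal N_{s'-1}$. By induction, all derivatives stay bounded at fixed $\epsilon$.

We can thus restart the local solution until it reaches $t_1$. At each restart the data are extended smoothly beyond $\partial\Sigma_t$. The extension has no influence on $\Omega$, because the side is an outflow boundary. ∎

We also need the size of $\mathcal N_s(0)$. Suppose the Cauchy data of $v$, and the residual $r$, have size at most $\eta_0$ in $C^k$ for a sufficiently large $k=k(s)$. Then

$$
\mathcal N_s(0)\le C\Lambda^{s+1}\eta_0\qquad\text{provided }\Lambda^{s+1}\eta_0\le1. \tag{14}
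$$

To see this, solve (13) for $\partial_t^2v_A$ and differentiate repeatedly, treating the fields in the order $\phi,g,V,U$ and keeping $\phi$ one derivative ahead. Each mass term costs $\Lambda^2$ and removes two time derivatives. By induction, $j$ time derivatives of $v_g$, $v_V$ or $v_U$ have size at most $C\Lambda^j\eta_0$. Those of $v_\phi$ have size at most $C\Lambda^{\max(j-2,0)}\eta_0$. The proviso bounds the additional factors in the nonlinear terms.

## V. Results

We first show that the EFT expansion describes exact solutions.

**Theorem 1 (approximation to all orders).** *Assume (4), and let $(g_0,\phi_0)$ be any smooth Einstein–scalar solution on a slab $\Omega$. For every approximate solution $(\hat g,\hat\phi)$ of order $N$, and all sufficiently large $\Lambda$, there is a smooth exact solution of Quadratic Gravity on the whole of $\Omega$ with*

$$
(g,\phi)=(\hat g,\hat\phi)+O(\Lambda^{-2N}).
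$$

*In particular, the EFT series of Lemma 3 is the asymptotic expansion of a family of exact solutions.*

*Proof.* By Lemma 3 we may take $N=\infty$. Proposition 4 gives exact data within $O(\epsilon^\infty)$ of the data of $(\hat g,\hat\phi)$. By Lemma 1, the associated Cauchy data for (6) are within $O(\epsilon^\infty)$ of those of $\hat u$. Also $r=O(\epsilon^\infty)$.

Equation (14) now gives $\mathcal N_s(0)=O(\epsilon^\infty)$ for every $s$. Proposition 5 with $s=5$ gives a smooth solution on $\Omega$. Applying it for each larger $s$ gives $v=O(\epsilon^\infty)$. By Proposition 2, this solution satisfies the original field equations. ∎

For $N=1$, the theorem says that every Einstein–scalar solution on a slab is a limit of exact solutions, at rate $\Lambda^{-2}$. For $N=2$, it says that order-reduced solutions obeying (9) are accurate to $O(\Lambda^{-4})$. The two EFT indicators of [2], proportional to $\epsilon|X|$ and $\epsilon^2R_{abcd}R^{abcd}$, are $O(\Lambda^{-2})$ and $O(\Lambda^{-4})$ throughout $\Omega$.

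**Theorem 2 (uniform stability).** *Take an exact family from Theorem 1 as the reference, and let $s\ge5$. There are $\delta,C>0$, independent of large $\Lambda$, such that every smooth solution of the constraints with $\mathcal N_s(0)\le\delta$ has an exact development on all of $\Omega$, and*

$$
\sup_{0\le t\le t_1}\mathcal N_s(t)\le C\,\mathcal N_s(0). \tag{15}
$$

*Proof.* Apply Proposition 5 with $r=0$, followed by Proposition 2. ∎

The ghost therefore causes no runaway on the time scale $\Lambda^{-1}$ for these data.

Theorem 2 also justifies a finite prescription of the kind proposed in [8,9]. Take the data of an approximate solution of order $N\ge4$, correct them by Proposition 4, and evolve them exactly. By (14) and (15) with $s=5$, the solution exists on $\Omega$, and its metric differs from $\hat g$ by at most $C\epsilon^{N-3}$ in $C^4$.

If either sign in (4) is reversed, (15) fails already for the equations linearized about Minkowski spacetime. For $a_1<0$ they have the solution $\delta g=e^{|m_2|t}(dx^2-dy^2)$. For $a_0<0$ they have $\delta g=e^{|m_0|t}g_{\rm Mink}$. Both grow at a rate proportional to $\Lambda$.

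We now turn to collapse. Data on $\mathbb R^3$ are called *asymptotically flat* if $\gamma_{ij}-\delta_{ij}=O(|x|^{-\tau})$ and $K=O(|x|^{-1-\tau})$ for some $\tau\in(\frac12,1)$, in the usual weighted Hölder spaces. For the GR data we require this at every order of differentiability. From here on, $r$ denotes $|x|$.

**Theorem 3 (formation of trapped surfaces).** *Assume (4). Take smooth asymptotically flat Einstein–scalar data on $\mathbb R^3$ with compactly supported scalar data. Let $\Omega$ be a slab in their development, based on the initial slice.*

*(i) For large $\Lambda$ there are exact solutions $(g_0,\phi_0)+O(\epsilon)$ on $\Omega$ whose data extend to smooth asymptotically flat solutions of $\mathcal C=0$ on $\mathbb R^3$. Outside a fixed ball, these are vacuum Einstein data.*

*(ii) Suppose that the coordinate spheres of the GR data have outgoing null expansion $\theta\ge c_0/r$ with $c_0>0$, and that $(\Omega,g_0)$ contains a closed trapped surface. Then, for large $\Lambda$, the data in (i) contain no closed trapped surface, and their development contains one.*

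*Proof.* Part (i) is proved in Appendix C, where $(\gamma,K)$ changes by $O(\epsilon)$ in the weighted norms. It follows that $\theta\ge c_0/2r$ on the coordinate spheres for large $\Lambda$.

At a point where $r$ is maximal, any closed surface touches a coordinate sphere from inside. Its mean curvature there is at least that of the sphere, and the tangential trace of $K$ is the same. Its outgoing expansion is therefore positive at that point, so it is not trapped.

On the trapped surface of $g_0$, both null expansions are strictly negative. They remain so under an $O(\epsilon)$ change of the metric. ∎

By Theorem 2, the trapped surface persists under all constraint-satisfying perturbations with $\mathcal N_5(0)$ below a threshold independent of $\Lambda$. These perturbations need not have any symmetry.

Trapped surface formation for the Einstein–scalar system goes back to Christodoulou [20]. The following Oppenheimer–Snyder-type example shows directly that the hypotheses of Theorem 3 can be met.

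Let $0\le\zeta(r)\le1$ be smooth, equal to 1 for $r\le0.75$ and to 0 for $r\ge0.9$. Set $\phi=0$, $\Pi=\sqrt6\,\zeta$, and

$$
\gamma=\frac{dr^2}{1-2M/r+r^2\zeta^2}+r^2g_{S^2},\qquad K^i{}_j=\mathrm{diag}\big(\partial_r(r\zeta),\zeta,\zeta\big),\qquad 2M=3\int_0^r\zeta(y)^2y^2dy .
$$

The GR constraints reduce to $K^r{}_r=\partial_r(rK^\vartheta{}_\vartheta)$ and $2\partial_rM=r^2\Pi^2/2$, and both hold. Since $2M/r\le0.81$, the expansion

$$
\theta=\frac2r\Big(\sqrt{1-2M/r+r^2\zeta^2}-r\zeta\Big)
$$

is at least $c_0/r$ for some $c_0>0$. On the slab $0\le t\le0.4$, $r\le0.75-1.1\,t$, the development is

$$
g_0=(1-2t)(-dt^2+d\mathbf x^2),\qquad \phi_0=-\sqrt{3/2}\,\ln(1-2t).
$$

Spheres with $r>1-2t$ are trapped. The sphere $t=0.375$, $r=0.3$ is one of them, and it lies inside the slab.

The curvature corrections can be computed on this slab. Let $\rho=-X/2$, and let $\mathsf H$ be the Hubble rate in proper time. For a conformally flat metric,

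$$
H_{ab}=\tfrac{a_0}{6}\big(2RR_{ab}-\tfrac12g_{ab}R^2-2\nabla_a\nabla_bR+2g_{ab}\Box R\big).
$$

Using $\dot{\mathsf H}=-3\mathsf H^2+O(\epsilon)$ gives $H_{nn}=27a_0\mathsf H^4+O(\epsilon)$. The equations

$$
\mathsf H^2=\rho/3-\epsilon a_0\rho^2,\qquad \dot\rho=-6\mathsf H\rho
$$

thus define an approximate solution of order 2, with the spatial equations following from (3).

Now use $R=6(\dot{\mathsf H}+2\mathsf H^2)$ and $R_{abcd}R^{abcd}=12[(\dot{\mathsf H}+\mathsf H^2)^2+\mathsf H^4]$. The exact solution supplied by Theorem 1 satisfies

$$
\begin{aligned}
R&=-2\rho-48(\epsilon_1-3\epsilon_2)\rho^2+O(\epsilon^2),\\
R_{abcd}R^{abcd}&=\tfrac{20}{3}\rho^2+176(\epsilon_1-3\epsilon_2)\rho^3+O(\epsilon^2).
\end{aligned} \tag{16}
$$

At fixed density, increasing $\epsilon_1$ amplifies both invariants and increasing $\epsilon_2$ suppresses them. The same trends were found numerically in [2] for a Gaussian pulse.

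Finally, the sign restriction can be removed at the order to which (1) is meaningful as an EFT. We use a standard field redefinition [21], in the spirit of [8].

**Corollary (arbitrary couplings).** *Let $a_1,a_2$ be any real numbers, and let $(\hat g,\hat\phi)$ be an approximate solution of order 2. Fix $\lambda>\max(-a_1,-a_0/4)$. For large $\Lambda$, the theory with couplings $(a_1+\lambda,a_2+\lambda)$ has an exact solution $(g,\phi)$ on $\Omega$, stable in the sense of Theorem 2, such that*

$$
\hat g_{ab}=g_{ab}+\epsilon\lambda(2\phi_a\phi_b+g_{ab}X)+O(\epsilon^2),\qquad \hat\phi=\phi+O(\epsilon^2).
$$

*Proof.* Put $P_{ab}=R_{ab}+\phi_a\phi_b+\frac12g_{ab}(R+X)$. Direct contraction gives

$$
(G^{ab}-T^{ab})P_{ab}=R_{ab}R^{ab}-R^2 .
$$

The action with shifted couplings therefore equals $I[g+\epsilon\lambda P,\phi]$, up to boundary terms and a local $O(\epsilon^2)$ remainder. Varying this identity shows that $(\hat g-\epsilon\lambda\hat P,\hat\phi)$ has order 2 for the shifted couplings.

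Those couplings satisfy (4), and $\hat P_{ab}=2\hat\phi_a\hat\phi_b+\hat g_{ab}\hat X+O(\epsilon)$. Theorems 1 and 2 now apply. ∎

## VI. Discussion

With non-tachyonic masses and a large cut-off, Quadratic Gravity follows a collapsing GR solution through the formation of trapped surfaces. The massive modes can be kept in the equations, provided their initial data are prepared.

Two choices of variables make the proof work. The fields $(U,V)$ confine the cut-off to diagonal mass terms, so the ghost can be estimated with a positive auxiliary energy. The data $(p,q)$ make the constraints a regular perturbation of Einstein's. For this theory, they supply the constraint solvability and uniform Cauchy stability on which the reasoning of [9] rests.

The results have the following limits.

- The required size of $\Lambda$ depends on the GR solution and on the slab. We have not evaluated it, so we make no claim about the particular couplings simulated in [2] or the cause of the instabilities seen there.
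- We do not prove that the order-reduced equations of [2] are well-posed. Theorem 1 applies to their solutions when these obey (9).
- Unlike [12], our estimates cover finite times. They do not address event horizons, singularities or the final state.
- The boundary cases $a_1=0$ and $a_0=0$ are covered only through the Corollary.

An extension to fluids would be relevant for neutron stars. It needs a replacement for (5), which uses the fact that the scalar field and the metric share a light cone.

## Appendix A: Convergence

We prove Lemma 3. All linear operators here refer to $(g_0,\phi_0)$, and $E_0=G-T$.

Let $(\hat E,\hat e)=O(\epsilon^N)$ be the residuals in (9). For a perturbation $(h,\psi)$, put $w=\mathrm{div}\bar h$ and solve

$$
E_0'[h,\psi]_{ab}+\hat E_{ab}=\overline{\nabla_{(a}w_{b)}},\qquad (\Box\phi)'[h,\psi]+\hat e=0. \tag{A1}
$$

After trace reversal, this is a linear wave system with diagonal principal part.

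On $\Sigma$, take zero Cauchy data for $\psi$ and set $h(n,\cdot)=0$. Let $h$ induce $(\delta\gamma,\delta K)=-\mathcal R\hat E(n,\cdot)$, with $\mathcal R$ the right inverse from Proposition 4, which depends only on the GR data. Choose the remaining time derivatives of $h$ so that $w=0$ on $\Sigma$. Linear estimates give $(h,\psi)=O(\epsilon^N)$.

The normal components of the left side of the first equation vanish on $\Sigma$. Hence $\nabla w=0$ there. From (3) and its linearization,

$$
\mathrm{div}E_0'[h,\psi]=\hat e\,d\phi_0,\qquad \mathrm{div}\hat E=-\hat e\,d\phi_0+O(\epsilon^{N+1}).
$$

The divergence of (A1) is therefore $\Box w_b+R_{bc}w^c=O(\epsilon^{N+1})$, which gives $w=O(\epsilon^{N+1})$.

The residuals of $(\hat g+h,\hat\phi+\psi)$ differ from the left sides of (A1) by $O(\epsilon^{N+1})+O(\epsilon^{2N})$. The corrected fields thus have order $N+1$.

Iteration gives corrections $c_j=O(\epsilon^j)$ for $j\ge N$. Choose thresholds $\kappa_j\le1$, decreasing to zero, such that $\|c_j\|_{C^j}\le2^{-j}\epsilon^{j-1}$ for $\epsilon<\kappa_j$. For each $\epsilon$, add the finitely many $c_j$ with $\epsilon<\kappa_j$.

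For every $l$, this sum differs from $\sum_{j<l}c_j$ by $O(\epsilon^l)$. The resulting residual is therefore $O(\epsilon^\infty)$.

When starting from GR, use at each step only the leading Taylor term of the residual as the source in (A1). This changes the argument by $O(\epsilon^{N+1})$, and makes each $c_j$ equal to $\epsilon^j$ times a fixed field. ∎

## Appendix B: Constraints

We prove Proposition 2 at fixed $\epsilon$. Define

$$
Z=\mathrm{tr}U-V,\qquad A_{ab}=\nabla_{(a}W_{b)},\qquad B_b=(\mathrm{div}\bar A)_b=\tfrac12(\Box W_b+R_{bc}W^c).
$$

Write $\ell_j(W)$ for any linear homogeneous expression in $W,\dots,\nabla^jW$ with smooth coefficients.

*Propagation equations.* Equations (6a) and (6b) give $\Box\phi=-W^a\phi_a$ and $\mathrm{Ric}=S+A$. By (5), $\Box(\phi_a\phi_b)=J_{ab}+\ell_1(W)$. Equations (6c) and (6d) then become

$$
V-\epsilon a_0\Box(X+V)=\ell_1(W),
$$

$$
U+\epsilon\big[-a_1\Box S+\nu\mathcal D(X+V)+Q\big]=\ell_1(W).
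$$

Subtract the first equation from the trace of the second. Using $\mathrm{tr}S=X+V+Z$ and $a_0=a_1-3\nu$, we find

$$
(1-\epsilon a_1\Box)Z=\ell_1(W). \tag{B1}
$$

Since $R=X+V+Z+\mathrm{div}W$, substitution in (2) gives

$$
\bar E=(1-\epsilon a_1\Box)A+\epsilon\nu\,\mathcal D(Z+\mathrm{div}W)+\ell_1(W). \tag{B2}
$$

For any scalar $y$, we have $\nabla^a\overline{\mathcal D_{ab}y}=R_{bc}\nabla^cy$. Also $\mathrm{div}\,\Box\bar A=\Box B+\ell_2(W)$. Trace-reversing (B2), taking its divergence and using (3) therefore gives

$$
(1-\epsilon a_1\Box)B=\ell_2(W)+\ell_1(Z). \tag{B3}
$$

Combine (B1) and (B3) with $\Box W_b=2B_b-R_{bc}W^c$ and its first derivative. The result is a linear homogeneous wave system for $(W,\nabla W,B,Z)$, with couplings of order at most one. It remains to show that its Cauchy data vanish.

*Initial values.* By construction, $W=Z=0$ and $\nabla Z=0$ on $\Sigma$. We repeatedly use the algebraic identity

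$$
n^a\,\overline{n_{(a}w_{b)}}=-\tfrac12w_b. \tag{B4}
$$

First, $\nabla_aW_b=n_aw_b$ on $\Sigma$ for some $w$. Since $G(n,\cdot)=\Phi=\bar S(n,\cdot)$, we have $\bar A(n,\cdot)=0$. Equation (B4) gives $\nabla W=0$.

Second, the Bianchi identity gives $B=-\mathrm{div}\bar S=0$ on $\Sigma$. Hence $\Box W=0$ there, and so $\nabla^2W=0$. Similarly, (B1) gives $\nabla^2Z=0$.

It follows that $\mathrm{Ric}=S$ and $\nabla\mathrm{Ric}=\nabla S$ on $\Sigma$. The metric therefore induces the prescribed $(p,q)$, and Lemma 1 gives $E(n,\cdot)=\mathcal C=0$.

Third, $\nabla_a\nabla_b\nabla_cW_d=n_an_bn_cw_d$ on $\Sigma$ for some new $w$. Equation (B2) becomes

$$
E_{ab}=\epsilon\Big[a_1\overline{n_{(a}w_{b)}}+\nu(g_{ab}+n_an_b)\,n^cw_c\Big].
$$

Contracting with $n^a$ gives $0=-\frac12\epsilon a_1w_b$. Thus $\nabla^3W=0$, and so $\nabla B=0$ on $\Sigma$.

Uniqueness for the wave system gives $W=Z=0$ throughout the domain of dependence. Then $\Box\phi=0$, and (B2) gives $E=0$. ∎

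## Appendix C: Asymptotically flat data

We prove Theorem 3(i).

*Right inverse.* The operator $L:C^{k+2,\alpha}_{-\tau}\to C^{k,\alpha}_{-2-\tau}$ is Fredholm. Its cokernel consists of smooth solutions of $L^*z=0$ with $|z|+r|\partial z|=O(r^{-\mu})$ for some $\mu>0$ [22].

Following [17], suppose such a $z$ annihilates $\mathcal C_0'[\delta\gamma,\delta K]$ for all smooth compactly supported variations. Outside the matter, $z$ then solves the Killing initial data equations. These imply

$$
|\partial^2z|\le Cr^{-2-\tau}\big(|z|+r|\partial z|\big).
$$

Let $M_1=\sup_{r\ge r_1}r^\mu(|z|+r|\partial z|)$. Integrating twice from infinity gives $M_1\le Cr_1^{-\tau}M_1$. Thus $z$ vanishes for large $r$, and everywhere by unique continuation.

Adding finitely many compactly supported variations to (10) therefore gives a right inverse $\mathcal R$ in the weighted spaces. The contraction in Proposition 4 then works on $\mathbb R^3$ whenever $(p,q)$ are uniformly smooth with fixed compact support.

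*Approximate data.* Carry out Appendix A on the whole GR development, using this $\mathcal R$. The equations are linear, so their solutions exist globally. Because $h(n,\cdot)=0$ initially, the corrections change $(\gamma,K)$ additively and leave the scalar data unchanged.

We must check that each source lies in the weighted space. Outside the causal future of the scalar data, all scalar corrections vanish by induction. There, (2) has the form $\mathrm{Ric}+\epsilon\,(\text{a linear differential operator acting on Ric})$.

Consequently $E=O(\epsilon^N)$ implies $\mathrm{Ric}=O(\epsilon^N)$ and $E=G+O(\epsilon^{N+1})$ locally in that region. Outside the matter, the source is thus the $\epsilon^N$ coefficient of $\Phi(\hat\gamma,\hat K)$. By induction, it belongs to $C^{k,\alpha}_{-2-\tau}$.

Sum the corrections as in Appendix A. Choose the thresholds $\kappa_j$ to control both the weighted norms of the data and the $C^j$ norms on an exhaustion of the development by compact sets.

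*Exact data.* Let $\chi$ be a smooth compactly supported function, equal to 1 near the scalar data and near the base of $\Omega$. Replace $(\hat p,\hat q)$ by $(\chi\hat p,\chi\hat q)$. On compact sets this is an $O(\epsilon^\infty)$ change, because $\mathrm{Ric}=O(\epsilon^\infty)$ away from the matter.

Outside the support of $\chi$, Lemma 1 gives

$$
\mathcal C=\Phi+\epsilon\,\mathrm{Riem}*\Phi, \tag{C1}
$$

and every Taylor coefficient of $\Phi(\hat\gamma,\hat K)$ vanishes there. Hence $\mathcal C=O(\epsilon^\infty)$ in the weighted norms. The contraction now gives exact data on $\mathbb R^3$ after an $O(\epsilon^\infty)$ change of $(\gamma,K)$.

For small $\epsilon$, equation (C1) forces $\Phi=0$ outside the support of $\chi$. By Lemma 1, $S$ and $\nabla_nS$ vanish there, so the exterior data are vacuum Einstein data.

On the base of $\Omega$, the exact data are within $O(\epsilon^\infty)$ of those of an approximate solution of order $\infty$. The proof of Theorem 1 gives their development on $\Omega$. ∎
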